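\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\se}{\mathsf{e}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\erfc}{erfc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Time Inhomogeneous Brownian Motions on Metric Graphs]{%
Time Inhomogeneous Brownian Motions on Metric Graphs:
Construction and Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J65, 60J45, 60J55, 35K05}
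\keywords{Brownian motion, metric graph, Wentzell boundary condition, stable subordinator}

\begin{document}

\begin{abstract}
Let $\cG$ be a finite metric graph. We study the strong Markov processes on $\cG$
which are continuous up to their lifetime and Brownian on the edges, without assuming
homogeneity in time. All those with infinite lifetime are constructed and classified.
Their data at a vertex are a set of reflection times, a release measure on its
complement, and weights for the edges. Every other such process comes from exactly one
of these by killing. We deduce a necessary and sufficient condition for the existence
of a Brownian motion with prescribed Wentzell boundary conditions whose coefficients
are Borel functions of time. It holds when the stickiness is lower semicontinuous, but
it can fail.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sect1}

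Kostrykin, Potthoff and Schrader characterized~\cite{KPS1} and
constructed~\cite{KPS3} all time homogeneous Brownian motions on a finite metric
graph. The present article removes the assumption of homogeneity, and puts no
regularity in time in its place.

Let $\cG$ be a finite metric graph without isolated vertices, with metric $d$, set of
vertices $V$ and open interior $\cG^\circ=\cG\setminus V$. The set of edges at $v\in V$
is $\cL(v)$; the two ends of a tadpole count as different elements. For $l\in\cL(v)$ we
write $v_l=(v,l)$, and $f'(v_l)$ is the derivative of $f$ at $v$ into $l$. The space
$C_0^2(\cG)$ consists of the $f\in C_0(\cG)\cap C^2(\cG^\circ)$ for which $f''$ extends
to an element of $C_0(\cG)$. Given numbers
\begin{equation}\label{data}
 a_v\in[0,1),\quad b_{v_l}\ge0,\quad c_v\ge0,\qquad
 a_v+\sum_{l\in\cL(v)}b_{v_l}+c_v=1,
\end{equation}
let $\cH_{a,b,c}\subset C_0^2(\cG)$ be defined by the Wentzell boundary conditions
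\begin{equation}\label{wentzell}
 a_vf(v)-\sum_{l\in\cL(v)}b_{v_l}f'(v_l)+\tfrac12c_vf''(v)=0,\qquad v\in V.
\end{equation}
The main result of~\cite{KPS3} is

\begin{theorem}[Kostrykin, Potthoff, Schrader]\label{thmKPS}
For all data~\eqref{data}, $\cH_{a,b,c}$ is the domain of the generator of a time
homogeneous Brownian motion on $\cG$.
\end{theorem}

Within the homogeneous theory, Werner~\cite{We} added jumps from the vertices, and
Touhami~\cite{To} treats a sticky vertex with a continuum of edges. Time dependent
boundary conditions with continuous coefficients and nondegenerate reflection go back
to Stroock and Varadhan~\cite{SV71}; see~\cite{KS} for an approach by parabolic
potentials. Closest to our subject are the skew Brownian motion with Borel measurable
skewness of Weinryb~\cite{Wei} and \'Etor\'e and Martinez~\cite{EM}, and the
diffusions of Martinez and Ohavi~\cite{MO} on single vertex graphs, whose edge weights
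are positive Lipschitz functions of time and local time. These processes are not
sticky. To our knowledge, the classification and the existence criterion below are new
even for the half line.

Let $\Omega$ be the space of paths $\R_+\to\cG\cup\{\Delta\}$ which are continuous in
$\cG$ before their lifetime $\zeta>0$ and which, if $\zeta<\infty$, have a left limit
in $\cG$ at $\zeta$ and equal $\Delta$ from then on. Let $X$ be the coordinate process
and $(\cF_t)$ its right continuous filtration. A \emph{Brownian motion on $\cG$} is a
Borel family of laws $P_{s,\xi}$ on $\Omega$, $s\ge0$, $\xi\in\cG$, such that under
$P_{s,\xi}$
\begin{itemize}
\item[(i)] $X_t=\xi$ for $t\le s$;
\item[(ii)] for every stopping time $\sigma\ge s$, the conditional law of
$X_{\cdot\vee\sigma}$ given $\cF_\sigma$ is $P_{\sigma,X_\sigma}$ on
$\{\sigma<\zeta\}$;
\item[(iii)] if $\xi\in\cG^\circ$, then $(X_t)_{t\ge s}$, stopped on reaching $V$, is a
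standard Brownian motion on the edge of $\xi$, absorbed at its endpoints.
\end{itemize}
It is \emph{conservative} if $\zeta=\infty$ a.s.\ for all $s,\xi$. We shall see that
the local times
\begin{equation}\label{loctime}
 L^{v_l}_t=\lim_{j\to\infty}2^{j-1}\int_0^t
   1_{\{X_r\in l,\ 0<d(X_r,v)<2^{-j}\}}\,dr,\qquad
 L^v=\sum_{l\in\cL(v)}L^{v_l},
\end{equation}
always exist.

Coefficient functions do not suffice to tell these processes apart (see
section~\ref{sect5}). The right data involve a capacity on the time axis. For finite
measures $\nu$ and Borel sets $B$ in $\R_+$ put
\[
 \cE(\nu)=\iint|t-r|^{-1/2}\,\nu(dr)\,\nu(dt),\qquad
 \capa(B)=\sup\{\nu(B):\cE(\nu)\le1\}.
\]
We call $\cE(\nu)$ the energy of $\nu$, and $B$ \emph{polar} if $\capa(B)=0$.
``Q.e.''\ means outside a polar set. A function is \emph{quasi-continuous} if it
becomes continuous after open sets of arbitrarily small capacity are removed from its
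domain. A pair $(F,\mu)$ is \emph{admissible} if
\begin{itemize}
\item $F=\{w=0\}$ for a quasi-continuous Borel function $w:\R_+\to\R_+$, and
\item $\mu$ is a countable sum of measures of finite energy, $\mu(F)=0$, and $w\mu$ is
locally finite.
\end{itemize}
For example, $F$ may be closed and $\mu$ of finite energy on the compact subsets of
$F^c$. \emph{Vertex data} consist, for each $v$, of an admissible pair $(F_v,\mu_v)$
and Borel functions $\beta_{v_l}\ge0$ on $\R_+$ with $\sum_l\beta_{v_l}=1$. A Brownian
motion \emph{implements} them if, under every $P_{s,\xi}$ and on $(s,\infty)$,
\begin{gather}
 1_{F_v^c}(t)\,dL^v_t=1_{\{X_t=v\}}\,\mu_v(dt),\label{R1}\\
 P_{s,\xi}(X_t=v)=0\quad\text{for q.e.\ }t\in F_v,\label{R2}\\
 dL^{v_l}_t=\beta_{v_l}(t)\,dL^v_t.\label{R3}
\end{gather}
Thus $v$ reflects during $F_v$. At other times it holds the process and releases it at
the rate $\mu_v$. Our first main result is

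\begin{theorem}\label{thmA}
\textup{(a)} Any vertex data are implemented by exactly one conservative Brownian
motion on $\cG$.

\textup{(b)} Every conservative Brownian motion implements some vertex data. Two sets
of data give the same process if and only if, for each $v$, the sets $F_v$ differ by a
polar set, the measures $\mu_v$ are equal, and the weights $\beta_{v_l}$ agree
$\bar g_v$--a.e. The measure $\bar g_v$, defined in subsection~\ref{ssect23}, depends
only on $(F_v,\mu_v)$.

\textup{(c)} For every Brownian motion $(P_{s,\xi})$ there is exactly one conservative
Brownian motion $(P^0_{s,\xi})$ such that each $P_{s,\xi}$ is obtained by killing a
process with law $P^0_{s,\xi}$ at a random time $\zeta\in(s,\infty]$. The killing
takes place at vertices.
\end{theorem}

Now let $a,b,c$ be Borel functions of $t\in\R_+$ which satisfy~\eqref{data} at all
times, with $\sup_{r\le t}a_v(r)<1$ for all $t$ and $v$. We call them \emph{Wentzell
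data}. A Brownian motion implements them if under every $P_{s,\xi}$ there are
continuous adapted increasing processes $K^v$ such that, on $(s,\infty)$,
\begin{equation}\label{W}
\begin{gathered}
 dL^{v_l}_t=b_{v_l}(t)\,dK^v_t,\qquad 1_{\{X_t=v\}}\,dt=c_v(t)\,dK^v_t,\\
 1_{\{\zeta\le t,\ X_{\zeta-}=v\}}-\int_s^ta_v\,dK^v\quad\text{is a martingale.}
\end{gathered}
\end{equation}
This is the usual martingale form of~\eqref{wentzell}; see section~\ref{sect5}.

Let $S$ be a stable subordinator of index $1/2$ whose starting point has, under $\PP$,
the law $\lambda(dt)=e^{-t}dt$. With $1/0=\infty$ put
\[
 J^v_r=\int_0^r\frac{du}{c_v(S_u)},\qquad \tau_v=\inf\{r:J^v_r=\infty\}.
\]
Our second main result determines how far theorem~\ref{thmKPS} extends.

\begin{theorem}\label{thmB}
Wentzell data $a,b,c$ are implemented by a Brownian motion on $\cG$ if and only if for
every $v\in V$
\begin{equation}\label{E}
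 \PP\bigl(\tau_v<\infty,\ J^v_{\tau_v}<\infty,\
     c_v(S_r)>0\text{ for all }r\le\tau_v\bigr)=0.
\end{equation}
This holds if $c_v$ is lower semicontinuous or right continuous, or if $1/c_v$ is
locally integrable. It fails for the indicator function of a suitable closed set.
\end{theorem}

Condition~\eqref{E} does not involve $a$ or $b$. It plays the role which the condition
of Engelbert and Schmidt~\cite{ES} has for stochastic differential equations.

One may also prescribe the marginals instead of a boundary condition, as
Kellerer~\cite{Ke} and Lowther~\cite{Lo} do for martingales. Let $\cD$ be the space of
continuous functions $f$ on $\cG$ which are $C^2$ on each closed edge, with $f,f',f''$
bounded. Let $\cD_0$ consist of those which are constant near each vertex.

\begin{corollary}\label{corC}
Let $(\pi_t)_{t\ge0}$ be a weakly continuous family of probability measures on $\cG$
with $\pi_t(f)=\pi_0(f)+\frac12\int_0^t\pi_r(f'')\,dr$ for all $f\in\cD_0$. Then there
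is a conservative Brownian motion for which $\int\pi_0(d\xi)P_{0,\xi}$ has the
marginals $\pi_t$. This law is the same for all such Brownian motions.
\end{corollary}

We do not treat jumps within $\cG$. Nor do we parametrize the most general killing in
theorem~\ref{thmA}.c by explicit data.

In section~\ref{sect2} we reduce the forward equation to an Abel equation at each
vertex, solve it by stopping $S$, and paste the resulting processes together as
in~\cite{KPS3}. Admissible pairs are modelled on the relaxed Dirichlet problems of Dal
Maso and Mosco~\cite{DM}. Their description by stopping times follows~\cite{BDM}, and
the recovery of $\mu$ as a quotient follows~\cite{DG}. Theorems~\ref{thmA}
and~\ref{thmB} are proved in sections~\ref{sect3} and~\ref{sect4}.
Section~\ref{sect5} compares the two kinds of data and recovers
theorem~\ref{thmKPS}. An appendix collects the potential theory which we use.

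\section{Construction of the Brownian Motions}\label{sect2}

Fix $\ell>0$ smaller than a quarter of every edge length, and a smooth function
$\chi:\R_+\to[0,1]$ equal to $1$ on $[0,\ell]$ and to $0$ on $[2\ell,\infty)$. Put
$Gf=\frac12f''1_{\cG^\circ}$, and let $Q_u$ be the semigroup of Brownian motion killed
on reaching $V$. Filtrations are completed where necessary, and $0\cdot\infty=0$.

\subsection{Local times}\label{ssect21}
A continuous adapted process $X$ in $\cG$, on any filtered probability space, is
\emph{locally Brownian} with starting time $s$ if it is constant on $[0,s]$ and
\[
 M^f_t=f(X_t)-f(X_s)-\int_s^tGf(X_r)\,dr,\qquad t\ge s,
\]
is a martingale for all $f\in\cD_0$. For a path $X\in\Omega$, let $\bar X$ be the
continuous path which equals $X$ before $\zeta$ and stays at $X_{\zeta-}$ afterwards.

\begin{lemma}\label{lemBM}
For a Brownian motion, $X_{\zeta-}\in V$ a.s.\ on $\{\zeta<\infty\}$, and $\bar X$ is
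locally Brownian under every $P_{s,\xi}$.
\end{lemma}

\begin{proof}
Consider the successive intervals from an entrance into $\{d(\cdot,V)\ge\ep\}$ to the
next visit to $V$. They do not accumulate. By (ii) and (iii), on each of them $X$ is a
standard Brownian motion and is not killed. As $\ep$ is arbitrary, the first claim
follows. If $f$ is constant on the $2\ep$--ball around each vertex, then $M^f$, formed
with $\bar X$, changes only during these intervals. It is therefore a local
martingale, and it is bounded on bounded time intervals.
\end{proof}

\begin{lemma}\label{lemLT}
Let $X$ be locally Brownian. Then the limit~\eqref{loctime} exists locally uniformly,
a.s.\ and in $L^2$. The process $L^{v_l}$ is continuous and increases only when $X=v$.
For every $f\in\cD$, $M^f-\sum_{v,l}f'(v_l)L^{v_l}$ is a martingale.
\end{lemma}

\begin{proof}
Since $\cD_0$ is an algebra, $\langle M^f\rangle_t=\int_s^tf'(X_r)^2dr$ for
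$f\in\cD_0$. This formula and the martingale property are preserved when $f$, $f'$ and
$Gf$ converge boundedly and pointwise. Cutting off $f-f(v)$ near each vertex extends
them to all $f\in\cD$ whose derivatives $f'(v_l)$ vanish.

Fix $v_l$, and let $y$ be the distance from $v$ along $l$. For $0<\ep<\ell$ put
\[
 f_0=\chi(y)\,y,\qquad f_\ep=\chi(y)\int_0^y\min(z/\ep,1)\,dz,
\]
extended by zero. Approximating $1_{(0,\ep)}$ from below by continuous functions with
compact support in $(0,\ep)$, we obtain both properties for the $f_\ep$ and their
differences. We have $f_\ep=f_0+O(\ep)$ and
$Gf_\ep=(2\ep)^{-1}1_{(0,\ep)}(y)+Gf_0+O(\ep)$. So the time $U^\ep_t$ spent in
$\{0<y<\ep\}$ during $[s,t]$ satisfies
\begin{equation}\label{occ}
 U^\ep_t/(2\ep)=M^{f_0}_t-M^{f_\ep}_t+O(\ep).
\end{equation}
Hence $EU^\ep_t=O(\ep)$, and then
$E\langle M^{f_\ep}-M^{f_{\ep/2}}\rangle_t=O(\ep)$. Doob's inequality gives the
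asserted convergence along $\ep=2^{-j}$, and $M^{f_0}-L^{v_l}$ is a martingale. A
general $f\in\cD$ is a linear combination of functions of the type $f_0$ and a function
with vanishing derivatives at $V$.
\end{proof}

Note that $L^{v_l}$ is a fixed functional of the path. Its value on
$X_{\cdot\vee r}$ is $L^{v_l}_{\cdot\vee r}-L^{v_l}_r$.

\begin{lemma}\label{lemPath}
Let $(P_{s,\xi})$ be a family with \textup{(i)} and the simple Markov property, under
which $\bar X$ is locally Brownian. If for all $s,\xi$ the two sides of~\eqref{R1}
have the same expectation, then \eqref{R1} holds a.s. The same is true of~\eqref{R3}.
\end{lemma}

\begin{proof}
The difference of the masses which the two sides give to $(s,t]$ is integrable and of
finite variation in $t$. It is continuous, because $\mu_v$ has no atoms. By the Markov
property it is a martingale, so it vanishes.
\end{proof}

\subsection{The forward equation}\label{ssect22}
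A \emph{flow} with starting time $s$ is a Borel family $(\pi_t)_{t\ge s}$ of
probability measures on $\cG$ for which there are locally finite, atomless measures
$g_{v_l}\ge0$ on $[s,\infty)$ with
\begin{equation}\label{flow}
 \pi_t(f)=\pi_s(f)+\int_s^t\pi_r(Gf)\,dr+\sum_{v,l}f'(v_l)\,g_{v_l}([s,t]),
 \qquad f\in\cD.
\end{equation}
These measures are unique. We put $g_v=\sum_lg_{v_l}$ and
$m_v(t)=\pi_t(\{v\})$ for $t>s$, $m_v(t)=0$ for $t\le s$. By lemma~\ref{lemLT} the
marginals of a locally Brownian process form a flow, with $g_{v_l}=E\,dL^{v_l}$.

Let $k(u)=\sqrt{2/(\pi u)}$ for $u>0$ and $k(u)=0$ for $u\le0$. For a measure $\nu$ on
$\R_+$, the function $k*\nu(t)=\int k(t-r)\,\nu(dr)$ is defined at every point. We
identify absolutely continuous measures with their densities. Since $k*k=2$ on
$(0,\infty)$, every locally finite signed measure $\gamma$ satisfies
\begin{equation}\label{abel}
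 k*(\tfrac12k*\gamma)(t)=\gamma([0,t)).
\end{equation}
A \emph{source} is an absolutely continuous, locally finite signed measure $\rho$ on
$\R_+$ with $k*|\rho|$ locally bounded. Thus $\lambda$ and $\frac12k*\gamma$ are
sources.

\begin{lemma}\label{lemBal}
For every flow and every vertex $v$,
\begin{equation}\label{balance}
 m_v+k*g_v=k*\rho_v\quad\text{on }\R_+,\qquad \rho_v=\tfrac12k*(\gamma_v+\phi_v).
\end{equation}
Here $\gamma_v$ is a subprobability measure on $[s,\infty)$ which depends only on $s$
and $\pi_s$, and $\gamma_v=\delta_s$ if $\pi_s=\delta_v$. The function $\phi_v$
satisfies $|\phi_v(t)|\le C(t-s)^+$. For two flows with the same $s$ and $\pi_s$, and
$\Sigma=\sum_{v,l}|g_{v_l}-g'_{v_l}|$,
\begin{equation}\label{diff}
 |\pi_t-\pi'_t|(\cG^\circ)\le k*\Sigma(t),\qquad
 |\phi_v(t)-\phi'_v(t)|\le C\int_s^tk*\Sigma(r)\,dr.
\end{equation}
The constant $C$ depends only on $\chi$.
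\end{lemma}

\begin{proof}
By Riemann sums, \eqref{flow} extends to functions $f(r,\xi)$ which are continuous on
$[s,t]\times\cG$ and edgewise smooth with bounded derivatives. Then $G$ is replaced by
$\partial_r+G$, and the last term by $\sum\int_s^t f'(r,v_l)\,g_{v_l}(dr)$.

Let $y=d(\xi,v)$ and $\psi(u,y)=\erfc(y/\sqrt{2u})$. This function solves the heat
equation, with $\psi(u,0)=1$ and $\partial_y\psi(u,0)=-k(u)$. Take
$f(r,\xi)=\chi(y)\psi(t+\ep-r,y)$ and let $\ep\downarrow0$. For $t>s$ this gives
\[
 m_v(t)+k*g_v(t)=\int\chi(y)\psi(t-s,y)\,\pi_s(d\xi)
   +\int_s^t\pi_r\bigl(\Phi(t-r,\cdot)\bigr)\,dr,
\]
where $\Phi=\frac12\chi''\psi+\chi'\partial_y\psi$. The first term on the right is
continuous and increasing in $t>s$, and defines $\gamma_v([s,t))$. The function $\Phi$
vanishes near $V$, $\Phi(0+,\cdot)=0$, and $\partial_u\Phi$ is bounded. So the second
term equals $\int_s^t\phi_v(u)\,du$ with
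$\phi_v(u)=\int_s^u\pi_r(\partial_u\Phi(u-r,\cdot))\,dr$. Now \eqref{abel}
yields~\eqref{balance}.

Next take $f(r,\cdot)=Q_{t-r}\varphi$ with $\varphi\in C_c^\infty(\cG^\circ)$. Then
\[
 \pi_t(\varphi)=\pi_s(Q_{t-s}\varphi)
    +\sum_{v,l}\int_s^t(Q_{t-r}\varphi)'(v_l)\,g_{v_l}(dr).
\]
By the method of images, $|(Q_u\varphi)'|\le k(u)\|\varphi\|_\infty$. This proves the
first inequality in~\eqref{diff}. The second follows from it and the formula for
$\phi_v$.
\end{proof}

\subsection{The equation at one vertex}\label{ssect23}
We normalize $S$ so that its potential density is $k$; this does not
affect~\eqref{E}. Let $\PP_x$ be its law when started at $x$, let
$\PP_\rho=\int\rho(dx)\PP_x$, and let $\vartheta_r$ be the shifts. We adjoin at time
$0$ an independent exponential variable $\se$ of mean one. For a stopping time $T$ and
a source $\rho$ put
\begin{equation}\label{gm}
 g_\rho=\PP_\rho(S_T\in\cdot\,,\ T<\infty),\qquad m_\rho=k*\rho-k*g_\rho.
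\end{equation}
By lemma~\ref{lemA2}, $k*|g_\rho|\le k*|\rho|$, and $m_\rho$ is a density of the
occupation measure of $S$ up to $T$.

Fix an admissible pair $(F,\mu)$ with its function $w$. Write $\mu=\sum_j\mu_j$ with
tame measures $\mu_j$, and let $A^{\mu_j}$ be their additive functionals (see the
appendix). Set
\begin{equation}\label{T}
\begin{gathered}
 dA=\sum_jdA^{\mu_j},\qquad \tau=\inf\{r:A_r=\infty\},\\
 D=\inf\{r\ge0:S_r\in F\},\qquad T=D\wedge\inf\{r:A_r>\se\}.
\end{gathered}
\end{equation}
In sections~\ref{sect2} and~\ref{sect3}, \eqref{gm} refers to this $T$. We define
$\bar g=g_\lambda$.

\begin{lemma}\label{lemEx}
For every source $\rho$,
\[
 1_{F^c}\,g_\rho=m_\rho\,\mu,\qquad m_\rho=0\ \text{ q.e.\ on }F.
\]
Moreover $|g_\rho|\ll\bar g$, and $|g_\rho|([0,t])\le|\rho|([0,t])$ for all $t$.
\end{lemma}

\begin{proof}
The last two claims hold because $\rho\ll\lambda$ and $S$ increases. For the others we
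may assume $\rho\ge0$. By lemma~\ref{lemA3}, $w(S)$ is a.s.\ right continuous. So
$S_D\in F$ if $D<\infty$. By~\eqref{revuz} with $T=\infty$, the measure $w(S)\,dA$ is
a.s.\ locally finite. If $\tau<D$, then $w(S)$ is bounded away from zero on some
interval $[\tau,\tau+\ep]$. This interval has finite mass for $dA$, which forces
$A_\tau=\infty$. As $A$ is continuous before $\tau$ and left continuous at $\tau$, it
is continuous on $[0,D]$ with values in $[0,\infty]$. For Borel $\varphi\ge0$,
integration over $\se$ and~\eqref{revuz} now give
\begin{equation}\label{kill}
\begin{split}
 \EE_\rho\bigl(\varphi(S_T);\,T<D\bigr)
  &=\EE_\rho\int_0^D\varphi(S_r)e^{-A_r}\,dA_r\\
  &=\EE_\rho\int_0^T\varphi(S_r)\,dA_r=\int\varphi\,m_\rho\,d\mu.
\end{split}
\end{equation}
This is the first claim. For tame $\nu$ we have
$\int_Fm_\rho\,d\nu=\EE_\rho\int_0^T1_F(S)\,dA^\nu=0$, because $T\le D$. This gives
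the second.
\end{proof}

\begin{lemma}\label{lemUn}
Let $\rho$ be a source and $g\ge0$ a measure with $m=k*\rho-k*g\ge0$. If
$1_{F^c}\,g=m\mu$ and $\int_Fm\,d\bar g=0$, then $g=g_\rho$ and $m=m_\rho$.
\end{lemma}

\begin{proof}
Restrict all measures to an interval $[0,t]$. By lemma~\ref{lemA1}.a, $g$ and
$|g_\rho|$ then have finite energy. Put $\nu=g-g_\rho$, so that $k*\nu=m_\rho-m$ on
$[0,t]$. By lemma~\ref{lemEx}, $\int_Fm_\rho\,d\nu=0$ and $\int_Fm\,dg_\rho=0$.
Therefore
\[
 \int k*\nu\,d\nu=-\int_{F^c}(m-m_\rho)^2\,d\mu-\int_Fm\,dg\le0,
\]
and $\nu=0$ by lemma~\ref{lemA1}.b.
\end{proof}

In particular, $\bar g$ depends only on $(F,\mu)$. Now fix vertex data, and let
$\bar g_v$ belong to $(F_v,\mu_v)$. A flow \emph{obeys} the data if for all $v,l$
\[
 1_{F_v^c}\,g_v=m_v\mu_v,\qquad \int_{F_v}m_v\,d\bar g_v=0,\qquad
 g_{v_l}=\beta_{v_l}g_v.
\]
For such a flow, \eqref{balance} and lemmas~\ref{lemEx} and~\ref{lemUn} give
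\begin{equation}\label{ident}
 g_v=g_{\rho_v}\ll\bar g_v,\qquad m_v=m_{\rho_v},\qquad m_v=0\ \text{ q.e.\ on }F_v.
\end{equation}

\begin{proposition}\label{propFlow}
A flow which obeys the data is determined by $s$ and $\pi_s$.
\end{proposition}

\begin{proof}
For two such flows let $\Theta(t)=\Sigma([s,t])=\sum_v|g_v-g'_v|([s,t])$. On a bounded
time interval, \eqref{diff} gives $|\phi_v-\phi_v'|\le C_1\Theta$, and hence
$|\rho_v-\rho'_v|\le C_2\Theta$ for the densities. By~\eqref{ident} and
lemma~\ref{lemEx},
\[
 \Theta(t)\le\sum_v|\rho_v-\rho'_v|([s,t])\le C_3\int_s^t\Theta(r)\,dr.
\]
So $\Theta=0$ by Gronwall's lemma. Then $\pi_t=\pi'_t$ on $\cG^\circ$ by~\eqref{diff},
and on $V$ by~\eqref{balance}.
\end{proof}

A \emph{solution} is a locally Brownian process which a.s.\ satisfies~\eqref{R1},
\eqref{R3} and
\begin{equation}\label{R2p}
 \bar g_v\bigl(\{t\in F_v:\ t>s,\ X_t=v\}\bigr)=0,\qquad v\in V.
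\end{equation}
These are conditions on single paths. Since $\bar g_v$ does not charge polar sets,
\eqref{R2} implies~\eqref{R2p}. Conversely, the flow of a solution obeys the data, so
a solution satisfies~\eqref{R2} by~\eqref{ident}.

\subsection{Single vertex graphs}\label{ssect24}

\begin{lemma}\label{lemStar}
Let $\cG$ consist of half lines joined at one vertex $v$. For any vertex data there
are solutions starting from every $(s,\xi)$, whose laws are Borel in $(s,\xi)$.
\end{lemma}

\begin{proof}
Given $s$ and $\pi_s$, let $\gamma$ be the law of the time at which a standard Brownian
motion, started at time $s$ with law $\pi_s$, first reaches $v$. Put
$\rho=\frac12k*\gamma$ and $g_{v_l}=\beta_{v_l}g_\rho$. Let $n^l_u$ be the measure on
the edge $l$ with density $k(u)\,u^{-1}y\,e^{-y^2/2u}$. It has mass $k(u)$, and
$n^l_u(f)=(Q_uf)'(v_l)$. For $t>s$ define
\begin{equation}\label{star}
 \pi_t=\pi_sQ_{t-s}+\sum_l\int_s^tn^l_{t-r}\,g_{v_l}(dr)+m_\rho(t)\,\delta_v.
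\end{equation}
This measure is positive. By~\eqref{abel} its mass is $1-k*\rho+k*g_\rho+m_\rho=1$.
For $f\in\cD$ with $f(v)=0$ we have $Q_uf=f+\int_0^uQ_rGf\,dr$. Differentiation at $v$
gives $n^l_u(f)=f'(v_l)+\int_0^un^l_r(Gf)\,dr$. With Fubini's theorem these identities
yield~\eqref{flow}, which is trivial for constants. So $\pi$ is a flow, and it obeys
the data by lemma~\ref{lemEx}.

Write $p(s,\xi;t,\cdot)$ for~\eqref{star} with $\pi_s=\delta_\xi$. This kernel is
Borel, and \eqref{star} is linear in $\pi_s$. The restriction of $\pi$ to
$[r,\infty)$ also obeys the data. By proposition~\ref{propFlow} it is the
flow~\eqref{star} built from $r$ and $\pi_r$. Hence $p$ satisfies the
Chapman--Kolmogorov equations.

Put $u=t-s$ and $y=d(\xi,v)$. The last two terms of~\eqref{star} have total mass
$\psi(u,y)$, and $y^4\psi(u,y)\le Cu^2$. Also $\int z^4\,n^l_r(dz)=8r^2k(r)$ and
$k*g_\rho\le1$. It follows that $\int d(\xi,\eta)^4\,p(s,\xi;t,d\eta)\le Cu^2$. By
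Kolmogorov's theorems, $p$ is the transition function of a Borel family of continuous
Markov processes. By~\eqref{flow} and the Markov property they are locally Brownian,
and $E\,dL^{v_l}=g_{v_l}$. Lemma~\ref{lemPath} gives \eqref{R1} and~\eqref{R3}, and
Fubini's theorem gives~\eqref{R2p}.
\end{proof}

\subsection{General graphs and the strong Markov property}\label{ssect25}
We use that martingale problems are stable under concatenation and under conditioning
at stopping times; see~\cite[section~6.1]{SV79}.

\begin{proposition}\label{propMain}
For any vertex data on $\cG$, any starting time and any initial law, there is a
solution, and its law is unique. The laws $P_{s,\xi}$ of the solutions starting from
points form a conservative Brownian motion which implements the data.
\end{proposition}

\begin{proof}
We alternate two kinds of stages. From a point of $\cG^\circ$, run a standard Brownian
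motion until it reaches $V$. From a vertex $v$ at time $\sigma$, run the solution of
lemma~\ref{lemStar} for the data at $v$, started from $(\sigma,v)$, until its distance
from $v$ is $\ell$. Every stage of the first kind, except perhaps the initial one,
lasts at least as long as its Brownian motion needs to move by $\ell$. These times are
independent and identically distributed, so the stages do not accumulate. The
concatenated process is locally Brownian, and its law $P_{s,\xi}$ is Borel in
$(s,\xi)$. Conditions \eqref{R1}, \eqref{R3} and~\eqref{R2p} hold on each stage, and
the measures in them have no atoms. Thus we have a solution with (i) and (iii). Other
initial laws are obtained by mixing.

Let $X$ be any solution and $\sigma\ge s$ a bounded stopping time. The martingale
property needs to be tested only on countably many $f\in\cD_0$, and the three pathwise
conditions pass from $X$ to $X_{\cdot\vee\sigma}$. So the conditional law of
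$X_{\cdot\vee\sigma}$, given the past up to $\sigma$, is a.s.\ the law of a solution
starting from $(\sigma,X_\sigma)$. By proposition~\ref{propFlow} it has the same
marginals as $P_{\sigma,X_\sigma}$. For constant $\sigma$ this determines the finite
dimensional distributions of $X$, which proves uniqueness. By uniqueness the
conditional law equals $P_{\sigma,X_\sigma}$. This gives (ii) for bounded stopping
times, and hence for all.
\end{proof}

\section{Proof of Theorem~\ref{thmA} and Corollary~\ref{corC}}\label{sect3}

Part (a) of the theorem follows from proposition~\ref{propMain} and
lemma~\ref{lemBM}. For the rest we use the following observation.

\begin{lemma}\label{lemQuot}
Let $g\ge0$ be a measure and $m\ge0$ a function on $\R_+$ such that $m+k*g$ is locally
bounded and has at most countably many discontinuities. Then $F=\{m=0\}$ and
$\mu=1_{F^c}\,m^{-1}g$ form an admissible pair.
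\end{lemma}

\begin{proof}
By lemma~\ref{lemA1}.a, $w=m$ is quasi-continuous, and $\mu$ has finite energy on each
set $[0,n]\cap\{m\ge1/n\}$. Also $w\mu\le g$.
\end{proof}

\subsection{The data of a Brownian motion}

\begin{proposition}\label{propData}
Every Brownian motion, conservative or not, implements some vertex data.
\end{proposition}

\begin{proof}
Fix $v$. Under $P_{s,\xi}$ put
\begin{gather*}
 m_{s,\xi}(t)=1_{\{t>s\}}P_{s,\xi}(X_t=v),\qquad g_{s,\xi}=E_{s,\xi}\,dL^v,\\
 \kappa_{s,\xi}=P_{s,\xi}(\zeta\in\cdot\,,\ X_{\zeta-}=v).
\end{gather*}
Lemma~\ref{lemBal}, applied to $\bar X$, gives
\begin{equation}\label{balkill}
 m_{s,\xi}(t)+k*g_{s,\xi}(t)=(\gamma_v+\phi_v)([0,t))-\kappa_{s,\xi}([0,t]).
\end{equation}
On a bounded interval, the variation of the right hand side is bounded uniformly in
$s$ and $\xi$. So lemma~\ref{lemQuot} applies to
\[
 m^*=\int\lambda(ds)\,m_{s,v},\qquad g^*=\int\lambda(ds)\,g_{s,v}.
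\]
Let $(F_v,\mu_v)$ be the resulting pair.

\emph{Proof of~\eqref{R1}.} We exchange two paths after they meet, as
in~\cite{KM}. Let $X,X'$ be independent with laws $P_{s,\xi}$ and $P_{s',\xi'}$, and
let $\sigma=\inf\{t\ge s\vee s':X_t=X'_t=v\}$. If one path is fixed, $\sigma$ is a
stopping time for the other. Apply (ii) first to $X$ given $X'$, and then to $X'$
given $X$. This shows that, given $\sigma<\infty$ and its value, the paths
$X_{\cdot\vee\sigma}$ and $X'_{\cdot\vee\sigma}$ are independent with the same law
$P_{\sigma,v}$. On $(s\vee s',\infty)$, the measures $1_{\{X'_t=v\}}dL^v_t(X)$ and
$1_{\{X_t=v\}}dL^v_t(X')$ vanish up to time $\sigma$. So their expectations agree:
\[
 m_{s',\xi'}\,g_{s,\xi}=m_{s,\xi}\,g_{s',\xi'}.
\]
Take $\xi'=v$ and integrate over $s'$. We get $m^*g_{s,\xi}=m_{s,\xi}\,g^*$, and hence
$1_{F_v^c}\,g_{s,\xi}=m_{s,\xi}\,\mu_v$. Now apply lemma~\ref{lemPath}.

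\emph{Proof of~\eqref{R2}.} Let $t\in F_v$, $t>s$. Then $P_{r,v}(X_t=v)=0$ for almost
every $r<t$. Choose a countable set of such $r$ which is dense in $(s,t)$, and let
$\sigma_r=\inf\{u\ge r:X_u\in V\}$. If $X_t=v$, then by continuity $\sigma_r\le t$ and
$X_{\sigma_r}=v$ for one of these $r$. On $\{X_r\in V\}$ we have $\sigma_r=r$. On
$\{X_r\in\cG^\circ\}$ the law of $\sigma_r$ is absolutely continuous, by (iii). So (ii)
at $\sigma_r$ gives $P_{s,\xi}(X_t=v)=0$.

\emph{Proof of~\eqref{R3}.} This is the argument for Motoo's theorem;
cf.~\cite[section~66]{Sh}. With $0/0=0$ let
\[
 Y^l_t=\liminf_{n\to\infty}\frac{L^{v_l}_{t+1/n}-L^{v_l}_t}{L^v_{t+1/n}-L^v_t}.
\]
By Lebesgue's differentiation theorem, $dL^{v_l}=Y^l\,dL^v$. By (i) and (ii), $\cF_t$
is trivial under $P_{t,v}$. So $Y^l_t$ is $P_{t,v}$--a.s.\ equal to
$\beta_{v_l}(t):=E_{t,v}Y^l_t$, which is a Borel function of $t$. Apply (ii) at the
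times $\inf\{t:L^v_t>u\}$ and integrate over $u$. This shows that a.s.\
$Y^l_t=\beta_{v_l}(t)$ for $dL^v$--almost all $t$. The set where
$\sum_l\beta_{v_l}\ne1$ is a.s.\ not charged by $dL^v$, and there we replace the
weights by equal ones.
\end{proof}

\subsection{Uniqueness of the data}

\begin{lemma}\label{lemPos}
Let $(F,\mu)$ be admissible, and let the source $\rho\ge0$ have a positive density on
an open interval $I$. Then $m_\rho>0$ q.e.\ on $I\setminus F$, and $g_\rho$ is
equivalent to $\bar g$ on $I$.
\end{lemma}

\begin{proof}
Let $\nu$ be tame and carried by $(I\setminus F)\cap\{m_\rho=0\}$. By~\eqref{revuz},
$\EE_\rho A^\nu_T=0$. Since $\se$ is unbounded, $A^\nu_{D\wedge\tau}=0$ holds
$\PP_x$--a.s.\ for almost every $x\in I$. By the Markov property, $A^\nu$ is therefore
$\PP$--a.s.\ constant on every interval $[q,q']$ such that $q$ is rational,
$S_q\in I$, and $w(S)$ is bounded away from zero on $[q,q']$. By lemma~\ref{lemA3},
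the interiors of these intervals contain all $r>0$ at which $S$ is continuous and
$S_r\in I\setminus F$. Such times carry $dA^\nu$. Thus
$\int k*\lambda\,d\nu=\EE A^\nu_\infty=0$, and $\nu=0$. This proves the first claim.

If $B\subset I$ and $g_\rho(B)=0$, then $\PP_x(S_T\in B)=0$ for almost every $x\in I$.
On $\{S_T\in B\}$, the first passage of $S$ above $\inf I$ occurs no later than $T$.
The position at this passage has an absolutely continuous law. The strong Markov
property and the lack of memory of $\se$ give $\bar g(B)=0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmA}.b]
The first statement is contained in proposition~\ref{propData}. Let a conservative
Brownian motion implement given data, and start it from $(s,v)$. By
lemma~\ref{lemBal}, $2\rho_v=k(\cdot-s)+k*\phi_v$ is positive on $I=(s,s+\ep)$, with
$\ep$ independent of $s$. On $I$, the function $m_{\rho_v}$ and the measure
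$g_{\rho_v}$ depend only on $1_I\rho_v$. So \eqref{ident} and lemma~\ref{lemPos} show
that, up to a polar set,
\[
 F_v=\{t:\ m_{s,v}(t)=0\text{ for all rational }s\ge0\}.
\]
Moreover, $\mu_v=m_{s,v}^{-1}\,g_{s,v}$ on $\{m_{s,v}>0\}$. The weights are determined
$g_{s,v}$--a.e.\ for each $s$, hence $\bar g_v$--a.e. Conversely, neither $\mu_v$ nor
$E\,dL^v$ charges polar sets, and $E\,dL^v\ll\bar g_v$. So the stated changes of the
data do not affect \eqref{R1}--\eqref{R3}.
\end{proof}

\subsection{Killing and prescribed marginals}

\begin{proof}[Proof of theorem~\ref{thmA}.c]
Take the data of proposition~\ref{propData}, and let $P^0$ be the conservative
Brownian motion which implements them. Run $X$ under $P_{s,\xi}$. If $\zeta<\infty$,
continue from $(\zeta,X_{\zeta-})$ with the law $P^0_{\zeta,X_{\zeta-}}$. By
lemma~\ref{lemBM} the result is locally Brownian. It satisfies \eqref{R1}, \eqref{R3}
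and~\eqref{R2p} before and after $\zeta$. By proposition~\ref{propMain} its law is
$P^0_{s,\xi}$, and killing it at $\zeta$ gives back $X$.

Let $P^1$ be another conservative Brownian motion from which $P$ arises by killing.
Since $\zeta>s$, the three conditions hold $P^1_{s,\xi}$--a.s.\ on some random interval
$(s,s+\ep)$, for all $s,\xi$. The supremum $\sigma$ of the times up to which they hold
is a stopping time. On $\{\sigma<\infty\}$, property (ii) shows that they also hold a
little beyond $\sigma$. Hence $\sigma=\infty$ a.s., and $P^1=P^0$ by
proposition~\ref{propMain}.
\end{proof}

\begin{proof}[Proof of corollary~\ref{corC}]
The approximations in the proof of lemma~\ref{lemLT} apply to the assumed equation. In
place of~\eqref{occ} they give
\[
 \lim_{\ep\downarrow0}\frac1{2\ep}\int_0^t\pi_r(0<y<\ep)\,dr
   =\pi_t(f_0)-\pi_0(f_0)-\int_0^t\pi_r(Gf_0)\,dr.
\]
This function of $t$ is increasing and continuous. It defines $g_{v_l}$, and $\pi$ is
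a flow. Let $(F_v,\mu_v)$ be given by lemma~\ref{lemQuot} for $(m_v,g_v)$, and let
$\beta_{v_l}=dg_{v_l}/dg_v$. The flow obeys these data. By
proposition~\ref{propFlow}, it is the flow of the solution with initial law $\pi_0$.

Suppose that a conservative Brownian motion with data $(F',\mu',\beta')$ produces the
same flow. By~\eqref{ident}, $F'_v\setminus F_v$ is polar. Off $F_v\cup F'_v$ we have
$\mu'_v=m_v^{-1}g_v=\mu_v$. Also $\beta'_{v_l}=\beta_{v_l}$ holds $g_v$--a.e., and
$m_v=0$ on $F_v$. So under $\int\pi_0(d\xi)P'_{0,\xi}$ the process is a solution for
$(F,\mu,\beta)$, and proposition~\ref{propMain} determines its law.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{sect4}

Fix a vertex $v$ and drop it from the notation. Put $b=\sum_lb_{v_l}$, $N=\{c=0\}$,
$\theta=b/c\in[0,\infty]$ and, in this section,
\[
 A_r=\int_0^r\theta(S_u)\,du.
\]
On bounded intervals $\theta\le1/c\le C(1+\theta)$. So $A_r$ and $J^v_r$ are finite
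together, and in~\eqref{E} we may replace $J^v$ by $A$. We write $\tau=\tau_v$. If
$A_r<\infty$, then $\tau=r+\tau\circ\vartheta_r$.

\subsection{Sufficiency}

\begin{lemma}\label{lemStop}
Under~\eqref{E} there is a stopping time $T$ for which $g=g_\lambda$ and
$m=m_\lambda$, defined by~\eqref{gm}, satisfy
\begin{equation}\label{rel}
 1_{N^c}\,g=\theta m\,dt,\qquad m=0\ \text{ a.e.\ on }N.
\end{equation}
\end{lemma}

\begin{proof}
We want to stop $S$ at the rate $\theta$, and otherwise only in $N$. The obstacle is
the event
\[
 B=\{\tau<\infty,\ A_\tau<\infty,\ S_\tau\notin N\}.
\]
Let $Z=\{x:\PP_x(\tau=0)=1\}$. By~\eqref{E}, $Z\setminus N$ has Lebesgue measure zero.
On $B$ we have $\tau\circ\vartheta_\tau=0$. The strong Markov property and the
zero--one law give $S_\tau\in Z\setminus N$ a.s.\ on $B$. Almost surely, $S$ neither
starts in a given null set nor jumps into it. Thus $\tau>0$ and $S_{\tau-}=S_\tau$
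a.s.\ on $B$. Next apply~\eqref{E} to the paths shifted by rational times. It shows
that, a.s.\ on $B$, the process $S$ visits $N$ during $[q,\tau)$ for every $q<\tau$.

Let $\tau_B$ equal $\tau$ on $B$ and $\infty$ elsewhere, and work in the filtration of
$S$ alone. By Meyer's theorem~\cite[section~VI.15]{RW}, a positive stopping time of a
Feller process is predictable if the process is a.s.\ continuous at that time whenever
it is finite. So there are stopping times $\tau_n<\tau_B$ which increase to $\tau_B$.
Apply the optional section theorem to $\{r:\tau_n\le r<\tau,\ S_r\in N\}$. It gives
stopping times $D_n$ which lie in this set when finite, with
$\PP(B,\ D_n=\infty)\le1/n$. Then $D'=\inf_nD_n$ is a.s.\ finite on $B$. If
$D'<\infty$, then $D'<\tau\le\lim\tau_n$. Hence the infimum is attained, and
$S_{D'}\in N$.

Put $R=D'\wedge\tau$ and $T=R\wedge\inf\{r:A_r>\se\}$. Suppose that $T=R<\infty$. Then
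$A_R<\infty$. Either $R=D'$, or else $R=\tau$ and $B$ does not occur. In both cases
$S_T\in N$. Since $A$ is continuous on $[0,R]$ with values in $[0,\infty]$, the
computation~\eqref{kill} gives $\PP(S_T\in dt,\ T<R)=\theta m\,dt$. This measure is
finite, so $m=0$ a.e.\ on $N$, and \eqref{rel} follows.
\end{proof}

Assume~\eqref{E} at every vertex. Let $(F,\mu)$ be given by lemma~\ref{lemQuot} for the
pair $(m,g)$ of lemma~\ref{lemStop}. Lemma~\ref{lemUn} with $\rho=\lambda$ shows that
$\bar g=g$. Put $\beta_{v_l}=b_{v_l}/b$, with equal weights where $b=0$. Let $X$ be the
conservative Brownian motion with these vertex data. We claim that
\begin{equation}\label{sticky}
 c(t)\,dL^v_t=b(t)\,1_{\{X_t=v\}}\,dt.
\end{equation}
Off $F\cup N$ we have $\mu=\theta\,dt$, so there the claim is~\eqref{R1}. On $F\cup N$
the right hand side vanishes by~\eqref{R2}, because $N\setminus F$ is a null set. The
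left hand side vanishes on $N$. It also vanishes on $F\setminus N$, because
$g(F\setminus N)=0$ by~\eqref{rel} and $E\,dL^v\ll g$ by~\eqref{ident}.

Define $dK^v=(dL^v+1_{\{X_t=v\}}dt)/(b+c)$. By~\eqref{sticky} and~\eqref{R3}, the first
line of~\eqref{W} holds. Kill $X$ when $\sum_v\int_s^ta_v\,dK^v$ exceeds an independent
exponential variable of mean one, and stop the $K^v$ at that time. This sum is a
finite continuous additive functional of the path, and it grows only at vertices. So
the killed process again satisfies (i)--(iii). The compensator of its killing at $v$
is $\int a_v\,dK^v$. This proves~\eqref{W}.

\subsection{Necessity}
Let a Brownian motion implement $a,b,c$, and start it from $(s,v)$. Write
$m,g,\kappa$ for the quantities in~\eqref{balkill}. By~\eqref{W}, the measures
$m\,dt$, $g$ and $\kappa$ have the densities $c$, $b$ and $a$ with respect to
$E\,dK^v$. So $m$ and $g$ satisfy~\eqref{rel}, and $\kappa\le C(g+m\,dt)$ on
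$[s,s+1]$. By~\eqref{balkill}, $k*g$ is bounded on this interval, and therefore so is
$k*\kappa$. As $\kappa$ has no atoms, \eqref{balkill} reads
\[
 m+k*g=k*\rho,\qquad 2\rho=k(\cdot-s)+k*\phi_v-k*\kappa.
\]
Hence $\rho>0$ on an interval $I=(s,s+\ep)$. The bounds are locally uniform in $s$, so
the intervals $I$ with rational $s$ cover $(0,\infty)$. From now on we restrict $\rho$,
$g$ and $m$ to $I$.

We use Rost's theorem~\cite{Ro}: if $\rho$ and $g$ are finite measures on the state
space of a transient standard Markov process, and the potential of $g$ is dominated by
the $\sigma$--finite potential of $\rho$, then $g$ is the distribution at a randomized
stopping time of the process started with $\rho$. Apply it to $S$ killed at its exit
time $\eta$ from $I$. Since $k*g\le k*\rho$ on $I$, we obtain a randomized stopping
time $T\le\eta$ with $\PP_\rho(S_T\in\cdot\,,\ T<\eta)=g$. By lemma~\ref{lemA2} the
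occupation density up to $T$ is $m$. Therefore
\[
 \EE_\rho A_T=\int_I\theta m\,dt\le g(I)<\infty.
\]
Thus $A_T<\infty$ and $T\le\tau$, $\PP_\rho$--a.s.

Let $B_I$ be the intersection of the event in~\eqref{E} with $\{S_\tau\in I\}$. Put
$H=1_{B_I}e^{-A_\tau}$ and $h(x)=\EE_xH$. The function $h$ is universally measurable,
and it vanishes on $N$ and to the right of $I$. For $r\le T$ we have
$H\circ\vartheta_r=e^{A_r}Y_r$, where
\[
 Y_r=e^{-A_\tau}\,
   1_{\{\tau<\infty,\ S_\tau\in I,\ S_u\notin N\text{ for all }u\in[r,\tau]\}}
\]
increases with $r$. Consequently
\[
 H\circ\vartheta_T=Y_T+\int_0^TY_T\,e^{A_r}\,dA_r
   \ge H+\int_0^T(H\circ\vartheta_r)\,\theta(S_r)\,dr.
\]
Take expectations and use the strong Markov property:
\[
 \int_Ih\,dg\ge\int_Ih\,d\rho+\int_Ih\,\theta m\,dt.
\]
Since $h=0$ on $N$, the first and the last integral are equal by~\eqref{rel}, and they
are finite. So $h=0$ a.e.\ on $I$, that is, $\PP_x(B_I)=0$ for almost every $x\in I$.

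If $B_I$ occurs, it also occurs for the path shifted to its first passage above $s$.
The position at this passage has an absolutely continuous law, so $\PP(B_I)=0$. The
union over rational $s$ gives~\eqref{E}.

\subsection{The particular cases}
Let $c$ be lower semicontinuous or right continuous. If $c(S_\tau)>0$, then $c(S)$ is
bounded away from zero on some interval $[\tau,\tau+\ep]$. Together with
$J^v_\tau<\infty$ this contradicts the definition of $\tau$. If $1/c$ is locally
integrable, then $\tau=\infty$ a.s., because the occupation density $k*\lambda$ is
bounded. In these cases \eqref{E} holds.

For the counterexample let $c=1_{N^c}$ with the open set
\[
 N=\bigcup_{n\ge2}\ \bigcup_{j\ge0}\bigl(j2^{-n},\,(j+n^{-2})2^{-n}\bigr).
\]
Since $\sum_{n\ge2}n^{-2}<1$, we have $\PP(S_0\notin N)>0$. The increments of $2^nS$
over time steps of length $2^{-n/2}$ are independent and distributed like $S_1-S_0$.
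Modulo one, their density is bounded below by some $p>0$. So the probability that $S$
avoids $N$ up to time $r>0$ is at most $(1-pn^{-2})^{\lfloor r2^{n/2}\rfloor}$, which
tends to zero. Thus $S$ enters $N$ at arbitrarily small times. By right continuity it
spends positive time in $N$ right after each of them. Hence $\tau=0$ a.s., and
\eqref{E} fails. This completes the proof of theorem~\ref{thmB}.

\section{Discussion of the Boundary Conditions}\label{sect5}

Let a Brownian motion implement Wentzell data, and let $f\in C_0^2(\cG)$, with
$f(\Delta)=f''(\Delta)=0$. Write $W_v(r)f$ for the left hand side of~\eqref{wentzell}
with the coefficients at time $r$. Lemma~\ref{lemLT} for $\bar X$ and~\eqref{W} show
that
\begin{equation}\label{mart}
 f(X_t)-\frac12\int_s^tf''(X_r)\,dr+\sum_v\int_s^tW_v(r)f\;dK^v_r
\end{equation}
is a martingale.

For constant data, take $(F_v,\mu_v)=(\emptyset,\theta_v\,dt)$ if $c_v>0$ and
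$(F_v,\mu_v)=(\R_+,0)$ if $c_v=0$. Choose the weights and the killing as in
section~\ref{sect4}. By uniqueness the process is time homogeneous. By~\eqref{mart},
the domain of its generator contains $\cH_{a,b,c}$. By Feller's theorem for metric
graphs~\cite{KPS1}, this domain is some $\cH_{a',b',c'}$. Both spaces have codimension
$|V|$ in $C_0^2(\cG)$, so they are equal. This is theorem~\ref{thmKPS}.

Every conservative Brownian motion implements some Wentzell data with $a=0$. To see
this, write the $\sigma$--finite measure $\mu_v$ as $\theta_v\,dt$, with $\theta_v$
finite, plus a measure carried by a null set $N_v$. Put $c_v=0$ on $F_v\cup N_v$,
$c_v=1/(1+\theta_v)$ elsewhere, and $b_{v_l}=(1-c_v)\beta_{v_l}$. Then
\eqref{sticky}, and with it~\eqref{W}, follows from \eqref{R1}--\eqref{R3}.

This passage loses the singular part of $\mu_v$. For instance, the natural measure
$\nu$ on the middle third Cantor set has finite energy, since $\log2/\log3>1/2$. On the
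half line, the pairs $(\emptyset,\alpha\nu)$, $\alpha>0$, give pairwise different
Brownian motions. All of them leave the origin only at times in the Cantor set, and
all implement the same Wentzell data. This is why theorem~\ref{thmA} needs measures.

\appendix
\section{On the Stable Subordinator}\label{appA}

Under $\PP$ each $S_r$ has an absolutely continuous law. The L\'evy measure of $S$ is
absolutely continuous, so a.s.\ no jump ends in a given null set. As $S$ has no drift,
it crosses a given level by a jump. Hence its position at the first passage above that
level has an absolutely continuous law. See~\cite[chapter~III]{Be}.

We use two classical facts on Riesz kernels~\cite[chapter~I]{La}. First, $\cE$ is a
strictly positive definite quadratic form on differences of measures of finite energy.
Second, if $\nu$ has compact support and the restriction of
$U\nu(t)=\int|t-r|^{-1/2}\nu(dr)$ to this support is finite and continuous, then
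$U\nu$ is continuous on $\R$. We call such a measure \emph{tame}.

If two lower semicontinuous functions have a finite continuous sum, both are
continuous. So for tame $\nu$ the functions $k*\nu$ and
$x\mapsto\int k(t-x)\,\nu(dt)$ are continuous. For the same reason, the restriction of
a finite measure $\nu$ to a compact set on which $U\nu$ is finite and continuous is
tame. By Lusin's theorem, every measure of finite energy is therefore a countable sum
of tame measures.

\begin{lemma}\label{lemA1}
\textup{(a)} If $g\ge0$ and $k*g$ is locally bounded, then $g$ has no atoms, it has
finite energy on bounded intervals, and $k*g$ is quasi-continuous. A function with
countably many discontinuities is quasi-continuous.

\textup{(b)} If $\nu\ne0$ is a difference of measures of finite energy, then
$\int k*\nu\,d\nu>0$.
\end{lemma}

\begin{proof}
An atom would make $k*g$ unbounded. For atomless measures,
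$\int k*\nu\,d\nu=\cE(\nu)/\sqrt{2\pi}$. This gives (b) and the finiteness of the
energy. The capacity is countably subadditive, and an interval of length $u$ has
capacity at most $u^{1/4}$. This proves the last claim of (a), and reduces the
remaining one to $g$ of finite energy.

Write $g$ as a series of tame measures, and choose remainders $\nu_n$ of this series
with $\cE(\nu_n)\le16^{-n}$. By the Cauchy--Schwarz inequality for $\cE$, the open set
$O_n=\{k*\nu_n>2^{-n}\}$ has capacity at most $2^{-n}$. Outside $\bigcup_{n\ge j}O_n$,
the function $k*g$ is a uniform limit of continuous functions.
\end{proof}

For tame $\nu$, the function $\int k(t-x)\,\nu(dt)$ is a bounded continuous potential
of $S$, hence a regular one. By~\cite[sections~IV.3, VI.3]{BG} there is a continuous
additive functional $A^\nu$ of $S$ such that, for all $x$ and all Borel $\varphi\ge0$,
\begin{equation}\label{caf}
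 \EE_x\int_0^\infty\varphi(S_r)\,dA^\nu_r=\int k(t-x)\,\varphi(t)\,\nu(dt).
\end{equation}

\begin{lemma}\label{lemA2}
Let $\rho\ge0$ be a source and $T$ a possibly randomized stopping time. Define
$m_\rho$ by~\eqref{gm}. Then $m_\rho\ge0$ everywhere, and for tame $\nu$ and Borel
$\varphi\ge0$,
\begin{equation}\label{revuz}
 \EE_\rho\int_0^T\varphi(S_r)\,dr=\int\varphi\,m_\rho\,dt,\qquad
 \EE_\rho\int_0^T\varphi(S_r)\,dA^\nu_r=\int\varphi\,m_\rho\,d\nu.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be bounded with compact support, and write
$\int_0^T=\int_0^\infty-\int_T^\infty$. The strong Markov property, together with the
definition of $k$ or with~\eqref{caf}, gives~\eqref{revuz}. In particular,
$k*g_\rho\le k*\rho$ almost everywhere. The averages $\ep^{-1}\int_{u-\ep}^uk$ are at
most $2k(u)$, and tend to $k(u)$ as $\ep\downarrow0$. Average the inequality over
$(t-\ep,t)$. Fatou's lemma and dominated convergence extend it to every $t$. General
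$\varphi$ follow by monotone convergence.
\end{proof}

\begin{lemma}\label{lemA3}
If $w$ is quasi-continuous, then $\PP$--a.s.\ the path $w(S)$ is right continuous, and
it is continuous wherever $S$ is.
\end{lemma}

\begin{proof}
Let $T$ be the entrance time of a compact set $B$. Then $g_\lambda$ is carried by $B$,
and $k*g_\lambda\le k*\lambda$ is bounded by a constant. So $\cE(g_\lambda)$ is bounded
by a constant, and $\PP(T<\infty)=g_\lambda(B)\le C\capa(B)$. By exhaustion the same
bound holds for open sets. Hence, with probability arbitrarily close to one, $S$ stays
in a closed set on which $w$ is continuous.
\end{proof}

\end{document}
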